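\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Da}{D_a^\lambda(\C_+)}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Logarithmic capacity and universal Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

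\begin{abstract}
We determine all frequencies $(\lambda_n)$ for which some series $\sum a_ne^{-\lambda_ns}$, convergent on the right half plane, has universal partial sums on the closed left half plane. The criterion is that the $e^{-R}$-neighbourhood of the frequency in $[0,R]$ has, along a sequence $R\to\infty$, asymptotically the same logarithmic capacity as $[0,R]$. When it holds, universality is generic. When it fails, universality is impossible even on an arbitrarily thin strip.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Nestoridis \cite{Nes} says that the partial sums of a generic Taylor series on the unit disc approximate every polynomial on every compact set that has connected complement and avoids the open disc. Bayart \cite{Bay} found the counterpart for Dirichlet series $\sum a_nn^{-s}$ converging absolutely on $\C_+=\{\Re s>0\}$, for compact subsets of $\{\Re s\le0\}$ subject to a restriction on their width. Aron, Bayart, Gauthier, Maestre and Nestoridis \cite{ABGMN} removed this restriction. Recently Mouze \cite{Mou} extended their theorem to general Dirichlet series $\sum a_ne^{-\lambda_ns}$ such that $\lambda_{n+1}-\lambda_n\to0$, and observed that it fails for $\lambda_n=n$.

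The aim of this paper is to find the exact range of validity of the theorem. We prove, with no assumption on the frequency $(\lambda_n)$, that universal series exist if and only if
\begin{equation}\label{eq:criterion}
\limsup_{R\to\infty}\ \frac1R\,\capa\Big([0,R]\cap\bigcup_{\lambda_n\le R}\big[\lambda_n-e^{-R},\lambda_n+e^{-R}\big]\Big)=\frac14 .
\end{equation}
Here $\capa$ is logarithmic capacity, so that $1/4$ is the largest possible value. Section 2 contains the potential theory that we need.

In Section 3 we state the characterization (Theorem \ref{thm:main}). We show there that \eqref{eq:criterion} implies a uniqueness theorem for entire functions of exponential type, and through it all the conclusions of \cite[Theorems 3.1 and 3.6]{ABGMN}.

Section 4 is devoted to the converse, which is the harder direction. If \eqref{eq:criterion} fails, we construct, on a rectangle of arbitrarily small width, a nonzero functional under which the partial sums of every series convergent on $\C_+$ converge. Thus, for any frequency, universality on one thin strip along the imaginary axis already forces the existence of series universal on the whole left half plane.

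In Section 5 we apply the criterion. We recover Mouze's theorem and show that its hypothesis is not necessary. We also give two frequencies, with the same number of terms in each interval $[m,m+1)$, of which only one admits universal series.

\section{Background review; the capacity of a frequency}

A \emph{frequency} is a strictly increasing sequence $\lambda=(\lambda_n)_{n\ge1}$ of non-negative numbers tending to infinity, and $\Lambda$ is the set of its terms. We write $z=x+iy$. The facts from potential theory used below can be found in \cite{Ran}.

The energy of a measure $\mu$ is $I(\mu)=\iint\log\frac1{|x-t|}\,d\mu(x)d\mu(t)$. If $X$ is compact, then $\capa X=\exp(-\inf I(\mu))$, the infimum being over probability measures on $X$. If $\capa X>0$, there is a unique minimizer $\mu_X$, the equilibrium measure. For $J=[0,1]$ we have $\capa J=1/4$ and $d\mu_J=dx/(\pi\sqrt{x(1-x)})$. Note that the kernel is non-negative on $J\times J$.

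Let $X\subset J$ be a finite union of non-degenerate closed intervals. Its Green function
$$g_X(z)=\int\log|z-t|\,d\mu_X(t)-\log\capa X$$
is continuous, non-negative and subharmonic on $\C$, harmonic off $X$ and zero on $X$. The Bernstein--Walsh inequality states that $|P(z)|\le e^{Ng_X(z)}\max_X|P|$ for polynomials $P$ of degree at most $N$. We put
$$d(X)=-\log(4\capa X)=I(\mu_X)-\log4\ge0 .$$

\begin{definition}
For $R\ge\max(1,\lambda_1)$ let
$$E(R)=[0,R]\cap\bigcup_{\lambda_n\le R}\big[\lambda_n-e^{-R},\lambda_n+e^{-R}\big],\qquad X_R=\frac1R\,E(R).$$
The \emph{capacity of the frequency} is $\kappa(\lambda)=\limsup_{R\to\infty}4\capa X_R\in[0,1]$.
\end{definition}

Thus \eqref{eq:criterion} says that $\kappa(\lambda)=1$, or equivalently that $\liminf_{R\to\infty}d(X_R)=0$. Capacity conditions of a similar kind occur in the regularity theory of orthogonal polynomials \cite[Chapter 4]{ST}, and an energy condition on sequences is central to Poltoratski's solution of the gap problem \cite{Pol}.

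\begin{lemma}\label{lem:green}
Let $X\subset J$ be a finite union of non-degenerate closed intervals and let $d=d(X)$. Then
$$\int g_X\,d\mu_J=d\qquad\text{and}\qquad\max_Jg_X\le d+3\sqrt d .$$
\end{lemma}

\begin{proof}
The equality follows from Fubini's theorem, since $\int\log|x-t|\,d\mu_J(x)=-\log4$ for $t\in J$. The function $h=g_X-g_J$ is harmonic on $(\C\cup\{\infty\})\setminus J$, with $h(\infty)=d$ and non-negative boundary values. This domain is mapped conformally onto the unit disc by a function of modulus $e^{-g_J}$. Harnack's inequality therefore gives $h\le d\coth(t/2)\le d+2d/t$ on the ellipse $\{g_J=t\}$, for each $t>0$. By the maximum principle, $g_X\le t+d+2d/t$ on $J$. It remains to minimize over $t$.
\end{proof}

\begin{lemma}\label{lem:halfdisc}
Let $x_0\in\R$ and $M\ge0$. Let $v$ be subharmonic on the half disc $\{|z-x_0|<r,\ y>0\}$ and upper semicontinuous on its closure. If $v\le0$ on the diameter and $v\le M$ on the arc, then $v(z)\le2M|z-x_0|/r$. The same holds for the lower half disc.
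\end{lemma}

\begin{proof}
With $\zeta=(z-x_0)/r$, the harmonic measure of the arc is $\frac2\pi\arg\frac{1+\zeta}{1-\zeta}\le\frac4\pi\arctan|\zeta|\le2|\zeta|$.
\end{proof}

\section{Universal general Dirichlet series}

Universal ordinary Dirichlet series are studied in \cite{Bay}, \cite{BGNP}, \cite{ABGMN} and \cite{GM}. The most general existence result known to us is that of \cite[Section 2]{Mou}, which assumes $\lambda_{n+1}-\lambda_n\to0$. We now give a necessary and sufficient condition.

For a $\lambda$-Dirichlet series $D=\sum a_ne^{-\lambda_ns}$ we write $S_ND=\sum_{n\le N}a_ne^{-\lambda_ns}$ and $\|D\|_\sigma=\sum|a_n|e^{-\sigma\lambda_n}$. Let $\Da$ be the Fr\'echet space of series with $\|D\|_\sigma<\infty$ for all $\sigma>0$. For compact $K\subset\C$, let $A(K)$ be the space of functions continuous on $K$ and holomorphic in its interior, with the supremum norm $\|\cdot\|_K$.

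We call $D$ \emph{universal} if for every entire function $g$ there is an increasing sequence $(N_k)$ such that, for every $l\ge0$, the derivatives $(S_{N_k}D)^{(l)}$ tend to $g^{(l)}$ uniformly on compact subsets of $\{\Re s\le0\}$. By Mergelyan's theorem, the partial sums are then dense in $A(K)$ for every compact $K\subset\{\Re s\le0\}$ with connected complement.

\begin{theorem}\label{thm:main}
For a frequency $\lambda$, the following are equivalent.
\begin{enumerate}
\item $\kappa(\lambda)=1$.
\item An entire function of exponential type which is bounded on $\Lambda$, and is $O(e^{-c|x|})$ on the negative real axis for some $c>0$, vanishes identically.
\item Given $\sigma,\e>0$, a compact set $K\subset\{\Re s<\sigma\}$ with connected complement, $g\in A(K)$ and $f\in\Da$, there is a $\lambda$-Dirichlet polynomial $h$ with $\|h-g\|_K<\e$ and $\|h-f\|_\sigma<\e$.
\item The universal series in $\Da$ form a dense $G_\delta$ set which, together with $0$, contains a dense vector subspace.
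\item There is $w>0$ such that, for every $T>0$, some $\lambda$-Dirichlet series convergent on $\C_+$ has partial sums dense in $A([-w,0]\times[-T,T])$.
\end{enumerate}
\end{theorem}

In (5) the series may depend on $T$, and its convergence need not be absolute. The passage from approximation to Laplace transforms is the one used in \cite{ABGMN}, where it is credited to Bagchi, and in \cite{Mou}. Those papers also replace an entire function by a Taylor polynomial, as we do in the first of the two lemmas below. The use of the Green function is what allows an arbitrary frequency.

\begin{lemma}\label{lem:growth}
Suppose that $R_k\to\infty$ and $d(X_{R_k})\to0$. If $G$ is entire of exponential type and bounded on $\Lambda$, then $\max_{[0,R_k]}|G|\le e^{o(R_k)}$.
\end{lemma}

\begin{proof}
Choose $C,\tau\ge1$ with $|G(z)|\le Ce^{\tau|z|}$ on $\C$ and $|G|\le C$ on $\Lambda$. Write $R=R_k$, and let $P$ be the Taylor polynomial of $G$ at $0$ of order $N=\lceil3\tau R\rceil$. Cauchy's estimates on $|z|=2R$ give
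$$|G-P|\le Ce^{2\tau R}2^{-N}\le C\qquad\text{on }[0,R].$$
Let $M=\max_{[0,R]}|P|$. By Markov's inequality, $|P'|\le2N^2M/R$ on $[0,R]$. Hence $|P|\le2C+2N^2Me^{-R}/R$ on $E(R)$. The Bernstein--Walsh inequality and Lemma \ref{lem:green} now yield
$$M\le e^{o(R)}\big(2C+2N^2Me^{-R}/R\big).$$
For large $k$ the coefficient of $M$ on the right is at most $1/2$. Thus $M\le e^{o(R)}$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $G$ be entire of exponential type, with $G(x)=O(e^{-c|x|})$ on the negative axis for some $c>0$. If $\max_{[0,R_k]}|G|\le e^{o(R_k)}$ along some sequence $R_k\to\infty$, then $G\equiv0$.
\end{lemma}

\begin{proof}
Suppose not. After dividing by a power of $z$ we may assume $G(0)\ne0$. The subharmonic functions $v_k(z)=R_k^{-1}\log|G(R_kz)|$ satisfy $v_k(0)\to0$. There are $\tau>0$ and $\e_k\to0$ such that
$$v_k(z)\le\tau+\e_k\quad(|z|\le1),\qquad v_k(x)\le c\min(x,0)+\e_k\quad(-1\le x\le1).$$
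The function $p(z)=\frac c\pi\Im(z\log z)=\frac c\pi(y\log|z|+x\arg z)$ is harmonic in the upper half plane and continuous on its closure. It equals $c\min(x,0)$ on $\R$, and $p\ge-c$ on the unit semicircle. Lemma \ref{lem:halfdisc}, applied to $v_k-p-\e_k$, gives
$$v_k(z)\le\frac c\pi|y|\log|z|+(2\tau+3c)|z|+\e_k$$
in the upper half of the unit disc. The same argument for $v_k(\bar z)$ gives this in the lower half. Averaging over $|z|=\rho$ and letting $k\to\infty$, we obtain
$$0\le\frac{2c}{\pi^2}\,\rho\log\rho+(2\tau+3c)\rho ,$$
which is false for small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) $\Rightarrow$ (2). Combine Lemmas \ref{lem:growth} and \ref{lem:unique}.

(2) $\Rightarrow$ (3). Let $Z$ be the weighted $\ell^1$ space of series with $\|D\|_\sigma<\infty$. We must show that the pairs $(h,h)$, with $h$ a $\lambda$-Dirichlet polynomial, are dense in $A(K)\times Z$. A continuous functional annihilating them is given by a complex measure $\mu$ on $K$ and a sequence $b_n=O(e^{-\sigma\lambda_n})$ such that
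$$F(\lambda_n)+b_n=0\quad(n\ge1),\qquad\text{where }F(z)=\int_Ke^{-sz}\,d\mu(s).$$
The function $e^{\sigma z}F(z)$ is of exponential type and bounded on $\Lambda$. On the negative axis it is $O(e^{-c|x|})$ with $c=\sigma-\max_K\Re s>0$. Hence $F\equiv0$. Then all $b_n$ vanish, and differentiation at $0$ shows that $\mu$ annihilates the polynomials. By Mergelyan's theorem it annihilates $A(K)$. So the functional is zero, and the Hahn--Banach theorem gives the density.

(3) $\Rightarrow$ (4). We follow the standard scheme of \cite{BGNP}. Put
$$p_m(g)=\max_{0\le l\le m}\|g^{(l)}\|_{[-m,0]\times[-m,m]},$$
and let $(g_j)$ enumerate the polynomials with coefficients in $\Q+i\Q$. For an infinite set $M\subset\N$, let $U(M)$ be the set of series in $\Da$ that are universal with the indices $N_k$ taken in $M$. Then
$$U(M)=\bigcap_{j,m\ge1}\ \bigcup_{N\in M,\,N\ge m}\big\{D:\ p_m(S_ND-g_j)<1/m\big\}.$$
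Each union is open. To see that it is dense, fix $f$ and $\sigma$, and apply (3) to $g_j$ on $K=[-m-1,\sigma/2]\times[-m-1,m+1]$. By Cauchy's estimates we get a Dirichlet polynomial $h$ with $p_m(h-g_j)<1/m$ and $\|h-f\|_\sigma$ as small as we like, and $S_Nh=h$ for large $N$. By Baire's theorem, $U(M)$ is a dense $G_\delta$ set.

Now let $(f_j)$ be dense in $\Da$ and let $M_0=\N$. Choose inductively $D_j\in U(M_{j-1})$ at distance less than $1/j$ from $f_j$, and an infinite set $M_j\subset M_{j-1}$ along which $p_m(S_ND_j)\to0$ for every $m$. The span of the $D_j$ is dense, and $c_1D_1+\dots+c_jD_j\in U(M_{j-1})$ whenever $c_j\neq0$.

(4) $\Rightarrow$ (5) is clear, and (5) $\Rightarrow$ (1) follows from Theorem \ref{thm:converse} below.
\end{proof}

For $\lambda_n=\log n$, statements (3) and (4) contain Theorems 3.1 and 3.6 of \cite{ABGMN}. Taking $\lambda_j=\log n_j$, we obtain a description of all sets of integers $\{n_1<n_2<\cdots\}$ that can carry the coefficients of a universal ordinary Dirichlet series.

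\section{Frequencies without universal series}

Throughout this section we assume that $\kappa(\lambda)<1$.

\begin{theorem}\label{thm:converse}
For every $w>0$ there exist $T>0$ and a nonzero continuous linear functional $L$ on $A([-w,0]\times[-T,T])$ such that the sequence $(L(S_ND))_N$ converges for every $\lambda$-Dirichlet series $D$ convergent on $\C_+$. In particular, the partial sums of such a series are never dense in this space.
\end{theorem}

At each scale, the loss of capacity provides a non-negative function that vanishes near $\Lambda$ and has a definite integral. We use these functions to balance the logarithmic integral of a subharmonic function that is very negative near $\Lambda$, and then pass to an entire function. Adding a multiple of $|y|$ to a Poisson integral to make it subharmonic is a familiar device in the Beurling--Malliavin theory \cite{Koo}. H\"ormander's theorem is used to produce multipliers, for instance, in \cite{Coh}.

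To reach thin rectangles we need to know that enlarging the neighbourhoods from $e^{-R}$ to $e^{-\delta R}$ leaves a loss of capacity at least of order $\delta$.

\begin{lemma}\label{lem:deficit}
There are $\alpha\in(0,1/4)$ and $\e>0$ with the following property. For every $\delta\in(0,1)$, the set
$$Y(R,\delta)=[0,\alpha]\cup[1-\alpha,1]\cup\big\{x\in J:\ \dist(Rx,\Lambda\cap[0,R])\le e^{-\delta R}\big\}$$
satisfies $d(Y(R,\delta))\ge\e\delta$ for all large $R$.
\end{lemma}

\begin{proof}
Choose $\e>0$ such that $d(X_R)\ge3\e$ for all large $R$, and put $Q=\log4+2\e$. Choose $\alpha\in(0,1/4)$ so small that
\begin{equation}\label{eq:alpha}
q:=\Big(\frac{2Q}{\log(1/\alpha)}\Big)^{1/2}<1\qquad\text{and}\qquad\frac Q{(1-q)^2}<\log4+3\e .
\end{equation}
Suppose that, for some $\delta$, we have $d(Y(R,\delta))<\e\delta$ along a sequence $R\to\infty$. Let $\mu=\mu_{Y(R,\delta)}$, so that $I(\mu)<\log4+\e\delta<Q$. Passing to a subsequence, we may assume that these measures converge weak$^*$ to a probability measure $\mu_\infty$ on $J$.

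Let $\Delta=\{(x,t):|x-t|\le e^{-\delta R}\}$ and $m=(\mu\times\mu)(\Delta)$. Write $I(\mu)=I'+I''$, where $I'$ is the contribution of $\Delta$. Since $\delta Rm\le I'\le Q$, we have $m\to0$. For every $M>0$,
$$I''\ge\iint\min\Big(M,\log\frac1{|x-t|}\Big)\,d\mu(x)d\mu(t)-Mm .$$
Letting $R\to\infty$ and then $M\to\infty$, we get $\liminf I''\ge I(\mu_\infty)\ge\log4$. Consequently $I'\le\e\delta+o(1)$, and so
\begin{equation}\label{eq:near}
Rm\le\e+o(1).
\end{equation}

The masses $p_0,p_1$ that $\mu$ gives to $[0,\alpha]$ and $[1-\alpha,1]$ satisfy $(p_0^2+p_1^2)\log(1/\alpha)\le Q$. Hence $p_0+p_1\le q$, and the restriction $\mu'$ of $\mu$ to $(\alpha,1-\alpha)$ has mass at least $1-q$.

We now move $\mu'$ onto $X_R$. For $x\in Y(R,\delta)\cap(\alpha,1-\alpha)$ take the first $\lambda_n\le R$ with $|Rx-\lambda_n|\le e^{-\delta R}$. Let $\nu_x$ be the uniform probability measure on an interval of length $e^{-R}/R$, chosen once for each $n$, that contains $\lambda_n/R$ and lies in $X_R$. Put $\nu=\int\nu_x\,d\mu'(x)$.

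The support of $\nu_x$ lies within $2e^{-\delta R}/R$ of $x$. So if $(x,t)\notin\Delta$, the supports of $\nu_x$ and $\nu_t$ are at distance at least $(1-4/R)|x-t|$. For all $x$ and $t$, the mutual energy of $\nu_x$ and $\nu_t$ is at most $R+\log R+2$, since this bounds the potential of $\nu_x$. With \eqref{eq:near} we obtain
$$I(\nu)\le I''+o(1)+m(R+\log R+2)\le Q+o(1).$$
After normalization, $\nu$ becomes a probability measure on $X_R$ of energy at most $(Q+o(1))/(1-q)^2$. By \eqref{eq:alpha} this contradicts $d(X_R)\ge3\e$.
\end{proof}

From now on $\alpha$ and $\e$ are fixed. The constants $C_0$, $C_1$ and $c$ below do not depend on $\delta$. Other constants may depend on $\delta$, but never on $R$, $k$, $n$ or $z$.

For $f$ continuous on $\R$ with compact support, let
$$\Po f(z)=\frac{|y|}\pi\int_\R\frac{f(t)}{|t-z|^2}\,dt\quad(y\ne0),\qquad\Po f(x)=f(x).$$
This function is continuous on $\C$ and harmonic off $\R$. Let us say that a continuous function $v$ has \emph{defect at most $A$} at $x\in\R$ if its mean over $|z-x|=r$ is at least $v(x)-Ar$ for all small $r$. The mean of $|y|$ over this circle is $2r/\pi$. Hence, if $v$ is harmonic off $\R$ and has defect at most $A$ at every real point, then $v+2A|y|$ is subharmonic on $\C$.

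\begin{lemma}\label{lem:bump}
Let $\delta\in(0,1)$. There is a constant $A$ such that, for every large $R$, one can find a continuous function $\varphi\ge0$ on $\R$, supported in $[\alpha,1-\alpha]$ and vanishing on $Y(R,\delta)$, with
$$\int\frac{\varphi(t)}{t^2}\,dt=1,\qquad\max\varphi\le C_0\delta^{-1/2},$$
and such that $\Po\varphi$ has defect at most $A$ at every real point.
\end{lemma}

\begin{proof}
Let $g=g_{Y(R,\delta)}$ and $d=d(Y(R,\delta))$. By Lemma \ref{lem:deficit}, and because the set contains $[0,\alpha]$, we have $\e\delta\le d\le\log(1/\alpha)$. Let $\varphi_0=g$ on $J$ and $\varphi_0=0$ on $\R\setminus J$. This function is continuous and supported in $[\alpha,1-\alpha]$, where the density of $\mu_J$ is at most $\alpha^{-1/2}$. Lemma \ref{lem:green} gives
$$\gamma:=\int\frac{\varphi_0(t)}{t^2}\,dt\ge\int\varphi_0(t)\,dt\ge\sqrt\alpha\,d,\qquad\max\varphi_0\le\big(3+\sqrt{\log(1/\alpha)}\,\big)\sqrt d .$$
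So $\varphi=\varphi_0/\gamma$ has the required integral and maximum. As $\gamma\ge\sqrt\alpha\,\e\delta$, it only remains to bound the defect of $\Po\varphi_0$.

If $\varphi_0(x)=0$, the defect at $x$ is at most $0$, because $\Po\varphi_0\ge0$. Otherwise $x\in(\alpha,1-\alpha)$. On the two half discs of centre $x$ and radius $\alpha$, the function $g-\Po\varphi_0$ is harmonic and vanishes on the diameter. It is at most $g$, and $g\le\log2+\log(4/\alpha)$ there. By Lemma \ref{lem:halfdisc},
$$\Po\varphi_0(z)\ge g(z)-2\alpha^{-1}\log(8/\alpha)\,|z-x|\qquad(|z-x|\le\alpha).$$
Since $g$ is subharmonic and $g(x)=\varphi_0(x)$, the defect is at most $2\alpha^{-1}\log(8/\alpha)$.
\end{proof}

\begin{lemma}\label{lem:subharmonic}
Let $\delta\in(0,1)$ and $r_n=\exp(-\delta(\lambda_n+1)/\alpha)$. There exist a continuous subharmonic function $u$ on $\C$ and $\tau>0$ such that
\begin{gather}
u(z)\le C_1\delta^{-1/2}\max(x,0)+\tau|y|\qquad(z\in\C),\label{eq:global}\\
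u\le-c\lambda_n\quad\text{on }[\lambda_n-r_n,\lambda_n+r_n]\text{ for all large }n,\label{eq:local}
\end{gather}
where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix a smooth $\psi\ge0$, supported in $[1/4,1]$ and positive on $[1/3,2/3]$, with $\int\psi(t)t^{-2}dt=1$. Let $c=\min_{[1/3,2/3]}\psi$. Choose $k_0$ so large that $\alpha2^{k_0}\ge1$ and that Lemma \ref{lem:bump} applies to $R=2^k$ for all $k\ge k_0$. Call the resulting functions $\varphi_k$, and put
$$f_k=\varphi_k-\psi,\qquad W_k=\Po f_k,\qquad B=(C_0+\max\psi)\,\delta^{-1/2}.$$
Then $|W_k|\le B$. Since $\Po\psi$ is Lipschitz, the defects of the $W_k$ on $\R$ are uniformly bounded. Moreover $f_k$ is supported in $[\alpha,1]$ and $\int f_k(t)t^{-2}dt=0$. For $|z|\le\alpha/2$ we may therefore replace the kernel $|t-z|^{-2}$ by $|t-z|^{-2}-t^{-2}=O(|z|)$. For $|z|\ge2$ the kernel is $O(|z|^{-2})$. Hence
\begin{equation}\label{eq:far}
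|W_k(z)|\le C|y|\min(|z|,|z|^{-2})\qquad\text{if }|z|\le\alpha/2\text{ or }|z|\ge2 .
\end{equation}

Define
$$v(z)=\sum_{k\ge k_0}2^kW_k(z/2^k).$$
The terms to which \eqref{eq:far} applies have total modulus at most
$$C|y|\sum_k\min\big(|z|2^{-k},4^k|z|^{-2}\big)\le C'|y|.$$
The other terms have $\alpha/2<|z|/2^k<2$. Their number is bounded, and each has modulus at most $2B|z|/\alpha$. The series converges locally uniformly, so $v$ is continuous, harmonic off $\R$, and $O(|z|)$.

Fix $x\in\R$. The number of $k$ with $\alpha/4<|x|/2^k<4$ is bounded independently of $x$, and the rescaling does not change defects. For $z$ close to $x$, estimate \eqref{eq:far} applies to all the remaining terms. Their sum is thus at least $-C'|y|$ and vanishes at $x$. It follows that $v$ has bounded defect on $\R$, and $u=v+A'|y|$ is subharmonic for a suitable constant $A'$.

On the real axis,
$$u(x)=\sum_{k\ge k_0}2^k\big(\varphi_k(x/2^k)-\psi(x/2^k)\big).$$
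This vanishes for $x\le0$. For $x>0$ only the indices with $x\le2^k\le x/\alpha$ contribute, so $u(x)\le2Bx/\alpha$. Also $u(z)\le\tau|z|$ on $\C$ for some $\tau$. The Phragm\'en--Lindel\"of principle in each of the four quadrants gives \eqref{eq:global}, with $C_1=2(C_0+\max\psi)/\alpha$.

Finally, let $|x-\lambda_n|\le r_n$, and suppose that $\varphi_k(x/2^k)\neq0$ for some $k\ge k_0$. Then $\alpha2^k<x<(1-\alpha)2^k$. The first inequality gives $2^k\le(\lambda_n+1)/\alpha$, that is, $r_n\le e^{-\delta2^k}$. The second gives $\lambda_n\le x+1\le2^k$. Hence $x/2^k\in Y(2^k,\delta)$, where $\varphi_k$ vanishes, a contradiction. So only the terms involving $\psi$ survive. For large $n$ there is $k\ge k_0$ with $x/2^k\in[1/3,2/3]$, and then $u(x)\le-c2^k\le-\frac32cx\le-c\lambda_n$.
\end{proof}

We shall use two classical results. The first is H\"ormander's theorem \cite[Theorem 4.4.4]{Hor} in one variable: if $\phi$ is continuous and subharmonic on $\C$, there is an entire function $F$ with $F(0)=1$ and
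$$\iint_\C|F(z)|^2e^{-\phi(z)}(1+|z|^2)^{-3}\,dx\,dy<\infty .$$
The second is P\'olya's representation \cite[Chapter 5]{Boas}. Let $\Pi$ be a closed rectangle, and let $G$ be entire with $\log|G(z)|\le\max_{\zeta\in\Pi}\Re(\zeta z)+o(|z|)$. Then there is a function $\mathcal B$, holomorphic off $\Pi$, such that $G(z)=\frac1{2\pi i}\oint e^{\zeta z}\mathcal B(\zeta)\,d\zeta$ along any contour that winds once around $\Pi$.

\begin{proposition}\label{prop:measure}
For every $w>0$ there exist $\sigma>0$ and a compactly supported complex measure $\mu$ on the strip $\{-w<\Re s<0\}$ such that $G(z)=\int e^{-sz}d\mu(s)$ is not identically zero and $G(\lambda_n)=O(e^{-\sigma\lambda_n})$.
\end{proposition}

\begin{proof}
For $\delta\in(0,1)$ put
$$\sigma=\frac\delta{3\alpha},\qquad\theta=\frac{4\delta}{\alpha c},\qquad b=\theta C_1\delta^{-1/2}=\frac{4C_1}{\alpha c}\,\delta^{1/2}.$$
Fix $\delta$ so small that $\sigma+b<w$, and let $u$ be given by Lemma \ref{lem:subharmonic}. For large $n$ we have $u\le C\lambda_n$ on the disc $|z-\lambda_n|\le r_n$. By \eqref{eq:local} and Lemma \ref{lem:halfdisc}, applied to $u+c\lambda_n$, there is $\eta\in(0,1)$ independent of $n$ such that
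\begin{equation}\label{eq:disc}
u(z)\le-c\lambda_n/2\qquad(|z-\lambda_n|\le\eta r_n,\ n\text{ large}).
\end{equation}

Let $F$ be given by H\"ormander's theorem with $\phi=2\theta u$. The sub-mean value inequality for $|F|^2$ on a disc of radius $r\le1$ gives
$$|F(z)|\le\frac Cr(1+|z|)^3\exp\Big(\theta\max_{|\zeta-z|\le r}u(\zeta)\Big).$$
Taking $r=1$ and using \eqref{eq:global}, we get
$$|F(z)|\le C(1+|z|)^3\exp\big(b\max(x,0)+\theta\tau|y|\big).$$
Taking $z=\lambda_n$ and $r=\eta r_n$, and using \eqref{eq:disc}, we get for large $n$
$$|F(\lambda_n)|\le C\lambda_n^3\exp\Big(\frac{\delta\lambda_n}\alpha-\frac{2\delta\lambda_n}\alpha\Big)=C\lambda_n^3e^{-3\sigma\lambda_n}.$$
Thus $G(z)=e^{\sigma z}F(z)$ satisfies $G(0)=1$ and $G(\lambda_n)=O(e^{-\sigma\lambda_n})$. P\'olya's representation applies to $G$ with $\Pi=[\sigma,\sigma+b]\times[-\theta\tau,\theta\tau]$. We choose the contour in $\{0<\Re\zeta<w\}$ and substitute $s=-\zeta$.
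\end{proof}

This is enough for absolutely convergent series. The last lemma allows us to treat conditionally convergent ones as well.

\begin{lemma}\label{lem:variation}
If $H$ is entire of exponential type and $H(\lambda_n)=O(e^{-\beta\lambda_n})$ for some $\beta>0$, then $\sum_n|H(\lambda_{n+1})-H(\lambda_n)|<\infty$.
\end{lemma}

\begin{proof}
The real and imaginary parts of $H|_\R$ extend to entire functions of exponential type, so we may assume that $H$ is real on $\R$ and non-constant. By Jensen's formula, $H'$ has $O(m)$ zeros in $[0,m]$. Hence $[m-1,m)$ splits into $O(m)$ intervals on each of which $H$ is monotone. On one such interval, the terms for which both $\lambda_n$ and $\lambda_{n+1}$ lie in the interval telescope to $O(e^{-\beta m})$. There is at most one further term with $\lambda_n$ in the interval, and it is also $O(e^{-\beta m})$. The whole sum is therefore $O(\sum_m me^{-\beta m})$.
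\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Take $\sigma$, $\mu$ and $G$ from Proposition \ref{prop:measure}, and choose $T$ so that $[-w,0]\times[-T,T]$ contains the support of $\mu$. The functional $L(g)=\int g\,d\mu$ is nonzero because $G\not\equiv0$. Put $H(z)=e^{\sigma z/2}G(z)$. If $D=\sum a_ne^{-\lambda_ns}$ converges on $\C_+$, then
$$L(S_ND)=\sum_{n\le N}a_nG(\lambda_n)=\sum_{n\le N}\big(a_ne^{-\sigma\lambda_n/2}\big)H(\lambda_n).$$
The series $\sum a_ne^{-\sigma\lambda_n/2}$ converges, and $(H(\lambda_n))$ has bounded variation by Lemma \ref{lem:variation}. Summation by parts shows that $(L(S_ND))$ converges. Since a nonzero functional is unbounded on every dense set, the partial sums are not dense.
\end{proof}

\begin{remark}
Nothing is gained by leaving a gap between the half planes of convergence and of universality. Suppose that $D$ converges at one point $s_0$ and that its partial sums are dense, for locally uniform convergence, among the holomorphic functions on some left half plane. After a translation this half plane is $\{\Re s<0\}$. The convolution power $\mu^{*p}$ has compact support in it, and its Laplace transform $G^p$ is $O(e^{-p\sigma\lambda_n})$ on $\Lambda$. If $p\sigma/2>\Re s_0$, the proof above applies to $\mu^{*p}$ and gives a contradiction. So the existence of such a series is also equivalent to $\kappa(\lambda)=1$.
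\end{remark}

\section{Applications of the capacity criterion}

The condition $\kappa(\lambda)=1$ can be verified on short intervals, where crude estimates suffice.

\begin{proposition}\label{prop:blocks}
Let $R_k\to\infty$ and $0<h_k=o(R_k)$. Suppose that, for each $\theta\in(0,1)$,
$$\capa\big(E(R_k)\cap V\big)\ge h_k\exp\big(-o(R_k/h_k)\big)$$
uniformly over the closed intervals $V\subset[\theta R_k,R_k]$ of length $h_k$. Then $\kappa(\lambda)=1$.
\end{proposition}

\begin{proof}
For small $\theta$, let $\nu$ be the normalized restriction of $\mu_J$ to $[2\theta,1-2\theta]$. Its density is bounded by some $M$, and $I(\nu)\to\log4$ as $\theta\to0$. Fix $\theta$, put $\ell=h_k/R_k$, and for large $k$ cover the support of $\nu$ by consecutive intervals $J_i\subset[\theta,1]$ of length $\ell$. Let $\mu_i$ be the equilibrium measure of $X_{R_k}\cap J_i$. By hypothesis, $I(\mu_i)\le\log(1/\ell)+o(1/\ell)=o(1/\ell)$ uniformly in $i$. Put $\nu_k=\sum_i\nu(J_i)\mu_i$, and fix an integer $q\ge1$.

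The mutual energy of $\mu_i$ and $\mu_j$ is at most $(I(\mu_i)+I(\mu_j))/2$. So the pairs with $|i-j|\le q$ contribute at most $(2q+1)M\ell\cdot o(1/\ell)=o(1)$ to $I(\nu_k)$. If $|i-j|>q$, the distance between a point of $J_i$ and a point of $J_j$ varies by a factor of at most $1+2/q$. These pairs therefore contribute at most $I(\nu)+\log(1+2/q)$. Letting $k\to\infty$, $q\to\infty$ and $\theta\to0$ in turn, we find that $d(X_{R_k})\to0$.
\end{proof}

\begin{corollary}\label{cor:mesh}
Suppose that there are $R_k\to\infty$ such that every closed subinterval of $[R_k/k,R_k]$ of length $1/k$ meets $\Lambda$. Then $\Da$ contains universal series.
\end{corollary}

\begin{proof}
Take $h_k=1/k$. For large $k$, the set $E(R_k)\cap V$ contains an interval of length $\min(e^{-R_k},h_k/2)$. Its capacity is thus at least $h_ke^{-R_k}/8$, and $R_k+\log8=o(R_k/h_k)$.
\end{proof}

This contains the existence theorem of \cite{Mou}, and it imposes nothing outside the intervals $[R_k/k,R_k]$, which may be arbitrarily far apart. In the other direction we have two simple obstructions.

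\begin{corollary}\label{cor:obstruct}
We have $\kappa(\lambda)<1$ in each of the following cases.
\begin{enumerate}
\item $\liminf\lambda_n/n>0$.
\item For some $\gamma>0$ and all large $R$, the interval $[0,R]$ contains an interval of length $\gamma R$ that misses $\Lambda$.
\end{enumerate}
In particular, if $\lambda_{n+1}-\lambda_n$ has a limit in $[0,\infty]$, then universal series exist in $\Da$ if and only if this limit is $0$.
\end{corollary}

\begin{proof}
In case (1), the product $\prod_{n\ge2}(1-z^2/\lambda_n^2)$ is of exponential type. Multiplied by $e^{Az}$ with $A$ large, it violates condition (2) of Theorem \ref{thm:main}. In case (2), suppose that $d(X_{R_k})\to0$. A weak$^*$ limit point of the measures $\mu_{X_{R_k}}$ has energy at most $\log4$, so it equals $\mu_J$. But it gives no mass to some non-empty open subinterval of $J$, which is absurd. The last assertion follows from case (1) and Corollary \ref{cor:mesh}.
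\end{proof}

For irregular frequencies, the outcome can depend on distances that are almost exponentially small.

\begin{theorem}\label{thm:clusters}
For $\beta>0$, let $\lambda$ be the increasing enumeration of
$$\Big\{m+\frac jm\,e^{-m^\beta}:\ m\ge1,\ 0\le j<m\Big\}.$$
Then $\Da$ contains universal series if and only if $\beta<1$.
\end{theorem}

\begin{proof}
If $\beta\ge1$, the function $e^z\sin\pi z$ is bounded on $\Lambda$ and violates condition (2) of Theorem \ref{thm:main}.

If $\beta<1$, we apply Proposition \ref{prop:blocks} with $h_k=2$ and $R=R_k=k$. An interval $V\subset[\theta R,R]$ of length $2$ contains some $[m,m+1]$ with $m\ge\theta R$. The latter contains $m$ terms $\lambda_n$, at mutual distances at least $\rho=e^{-R^\beta}/R$, and $e^{-R}\le\rho/2$ for large $R$. Spread the mass $1/m$ uniformly over each of the corresponding intervals $[\lambda_n,\lambda_n+e^{-R}]$. This gives a probability measure on $E(R)\cap V$ of energy at most
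$$\log\frac2\rho+\frac{R+2}m=o(R).$$
Hence $\capa(E(R)\cap V)\ge e^{-o(R)}$, as required.
\end{proof}

All these frequencies have exactly $m$ terms in $[m,m+1)$, and they satisfy $\limsup(\lambda_{n+1}-\lambda_n)=1$. Since $n/\lambda_n\to\infty$, no nonzero entire function of exponential type vanishes on $\Lambda$. By duality, the $\lambda$-Dirichlet polynomials are dense in $A(K)$ for every compact $K$ with connected complement. So for $\beta\ge1$ Mergelyan's theorem holds for $\lambda$-Dirichlet polynomials, and yet there is no universal series.

\begin{remark}
The width $w$ in Theorem \ref{thm:main} cannot be taken equal to $0$. Let $\Lambda$ consist of the numbers $\log n$ that lie in $\bigcup_k[4^k,2\cdot4^k]$. Then $\kappa(\lambda)<1$ by Corollary \ref{cor:obstruct}(2). Let $F$ be the Laplace transform of a measure on $[-iT,iT]$, and suppose that $F(\lambda_n)=O(e^{-\sigma\lambda_n})$ with $0<\sigma\le1$. Both $F$ and $F'$ are bounded on $\R$, so $F(x)=O(e^{-\sigma x})$ on the intervals $[4^k,2\cdot4^k]$. Hence $\int_\R(1+x^2)^{-1}\log|F(x)|\,dx=-\infty$, which forces $F\equiv0$ (see \cite{Koo}). The duality and category arguments of Section 3 then give a series in $\Da$ whose partial sums are dense in $C([-iT,iT])$ for every $T$.
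\end{remark}

Ordinary Dirichlet series with this weaker property are studied in \cite{GM}. Our results do not settle the corresponding existence problem.

\begin{question}
For which frequencies does $\Da$ contain a series whose partial sums are dense in $C([-iT,iT])$ for every $T>0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABGMN} R. M. Aron, F. Bayart, P. M. Gauthier, M. Maestre and V. Nestoridis, \emph{Dirichlet approximation and universal Dirichlet series}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4449--4464; arXiv:1608.06457.

\bibitem{Bay} F. Bayart, \emph{Topological and algebraic genericity of divergence and universality}, Studia Math. \textbf{167} (2005), 161--181.

\bibitem{BGNP} F. Bayart, K.-G. Grosse-Erdmann, V. Nestoridis and C. Papadimitropoulos, \emph{Abstract theory of universal series and applications}, Proc. London Math. Soc. \textbf{96} (2008), 417--463.

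\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{Coh} A. Cohen, \emph{Fractal uncertainty in higher dimensions}, arXiv:2305.05022.

\bibitem{GM} S. J. Gardiner and M. Manolaki, \emph{Boundary behaviour of Dirichlet series with applications to universal series}, Bull. London Math. Soc. \textbf{48} (2016), 735--744; arXiv:1602.03323.

\bibitem{Hor} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Koo} P. Koosis, \emph{The Logarithmic Integral I, II}, Cambridge University Press, 1988, 1992.

\bibitem{Mou} A. Mouze, \emph{Universality of general Dirichlet series with respect to partial sums}, preprint (2026), arXiv:2611.38073.

\bibitem{Nes} V. Nestoridis, \emph{Universal Taylor series}, Ann. Inst. Fourier \textbf{46} (1996), 1293--1306.

\bibitem{Pol} A. Poltoratski, \emph{Spectral gaps for sets and measures}, Acta Math. \textbf{208} (2012), 151--209.

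\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{ST} H. Stahl and V. Totik, \emph{General Orthogonal Polynomials}, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
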